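# Non-saturation of velocity gradient fluctuations in a curvilinear channel flow of a polymer solution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of elastic turbulence predicts that the normalized rms velocity gradient $Wi_{loc}$ saturates in the bulk, whereas channel experiments find that it grows with the Weissenberg number $Wi$. We prove two results on this growth for inertialess pressure-driven flow in a curved channel. For finitely extensible polymers, in every statistically stationary flow, turbulent or not, a fixed distortion of the bulk mean profile forces the radial velocity fluctuations, measured together with their gradients, to grow linearly in $Wi$. For linear polymers, the model used by the theory, we construct exact traveling waves with $Wi_{loc}\ge c\,Wi$ for all large $Wi$, in a fixed channel and a fixed fluid. This holds for all but countably many viscosity ratios and every sufficiently narrow gap. The exponent one is optimal. The period of the waves stays of the order of the polymer relaxation time, and their normalized mean and rms profiles have $Wi$-independent limits along subsequences.

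## I. Introduction

Long polymers stretched by a flow along curved streamlines produce hoop stresses, which can destabilize the flow without inertia [1,2]. Well above the threshold the motion becomes random, a state known as elastic turbulence [3,4]. Its control parameter $Wi$ is the product of the polymer relaxation time $\lambda$ and the imposed shear rate.

The theory of Balkovsky, Fouxon and Lebedev [5,6] treats polymers with linear elasticity. It argues that their back reaction holds the stretching rate near $1/\lambda$. It concludes that $Wi_{loc}$, the rms velocity gradient multiplied by $\lambda$, stays of order one in the bulk.

Jun and Steinberg [7] tested this in a curvilinear channel up to $Wi\approx950$. They found that $Wi_{loc}$ exceeds one hundred and keeps growing, and that the rms gradient of the radial velocity is linear in $Wi$. The mean profile was linear in the bulk, with a $Wi$-independent shape, and the correlation times were of order $\lambda$. They asked for a theory in a bounded container.

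Since then, Belan, Chernykh and Lebedev [8] have given an asymptotic theory of the wall region. Garg and Rosti [9] found in simulations of a periodic box that the normalized dissipation of the fluctuations becomes independent of elasticity, which amounts to linear growth of $Wi_{loc}$. Nonlinear coherent states have been computed at finite $Wi$ [10–12], and so has the linear spectrum of curved channel flow, including propagating modes [13]. Rigorous bounds by the background method are confined to weak elasticity [14]. To our knowledge, growth of the fluctuating gradients as $Wi\to\infty$ has not been proved from the equations of motion.

Here we prove it in two forms. Theorem 1 covers all stationary flows of finitely extensible polymers and shows that a persistent mean profile of the observed kind excludes saturation. Theorem 2 shows that saturation fails for exact solutions of the linear model too. These solutions are periodic in time, not turbulent. Ordinary bifurcation theory at a given $Wi$ does not yield Theorem 2, because the relative amplitude must stay bounded below in a singular limit.

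Section II describes the model. Theorem 1 is proved in Sec. III A. The proof of Theorem 2 occupies Secs. III B–D, which treat the instability, the estimates uniform in $Wi$, and the existence of the waves. Sections IV and V contain the discussion and conclusions.

## II. Model set-up and procedure

The fluid fills a gap of width $d$ between fixed coaxial cylinders and is driven by an azimuthal pressure gradient. We measure lengths in $d/2$, time in $\lambda$ and stress in $\eta_p/\lambda$. The ratio of solvent to polymer viscosity is $\mu=\eta_s/\eta_p>0$. The no-slip walls are at $r=R\pm1$, with $R>1$. The velocity $u$ and the positive definite conformation tensor $C$ obey

$$\nabla\cdot u=0,\qquad \mu\Delta u+\nabla\cdot(fC)-\nabla p+\frac Pr e_\theta=0,\qquad(\partial_t+\mathcal L_u)C=I-fC. \tag{1}$$

Here $\mathcal L_u$ is the Lie derivative, so $\partial_t+\mathcal L_u$ is the upper convected derivative. Linear polymers (Oldroyd-B) have $f=1$. Finitely extensible ones (FENE-P) have $f=(1-\operatorname{tr}C/L^2)^{-1}$, with $L^2\ge3$ and $\operatorname{tr}C<L^2$.

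Flows are periodic in $z$, with any period, and carry no net axial flux. Accordingly $p$ may contain a term linear in $z$.

We define $Wi$ by $P=2(1+\mu)R\,Wi$. The laminar Oldroyd-B flow is $u_\theta=Wi\,r\Omega_0(r)$, where $S=\Omega_0'$ satisfies

$$(r^3S)'=-2Rr,\qquad \int S\,dr=0. \tag{2}$$

With $\xi=r-R$, one has $rS\to-2\xi$ as $R\to\infty$. In that limit $Wi=2\lambda u_\theta^{max}/d$ in dimensional units, which is the definition of [7] applied to the laminar flow.

A *stationary flow* is a classical solution with $\nabla u$ and $fC$ bounded for all $t>0$. An overbar denotes the average over $\theta$, $z$ and time, taken along a sequence of averaging times if necessary. Brackets $\langle\cdot\rangle$ include the volume average across the gap. For an interval $\mathcal B$ of radii we put

$$F^{rms}_{\mathcal B}=\Big(\frac1{|\mathcal B|}\int_{\mathcal B}\overline{|F-\bar F|^2}\,dr\Big)^{1/2},\qquad Wi_{loc}=(\partial_ru_\theta)^{rms}_{\mathcal B}.$$

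The mean shear therefore does not contribute to $Wi_{loc}$. Constants, including those implied by $\lesssim$, may depend on $\mu$, $R$ and the chosen intervals. They never depend on $Wi$, $L$ or the axial period.

## III. Properties of the flow at large $Wi$

### A. Mean velocity profile and bounds on the velocity gradients

We measure the distortion of the mean profile in $\mathcal B$ by

$$D=\frac1{Wi}\min_{c_0}\int_{\mathcal B}\Big|\mu r\Big(\frac{\bar u_\theta}r\Big)'+\frac P2-\frac{c_0}{r^2}\Big|\,dr .$$

It vanishes exactly when $\bar u_\theta$ solves, in $\mathcal B$, the laminar equation of the pure solvent.

**Theorem 1.** *Let $Wi\ge1$, with any $\mu$ and $R$.*

*(a) In both models every stationary flow satisfies $Wi_{loc}\lesssim Wi$.*

*(b) Let $\mathcal B'$ be an open interval in the gap containing the closure of $\mathcal B$. There is $c>0$ such that every stationary FENE-P flow satisfies*

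$$(\nabla u_r)^{rms}_{\mathcal B'}+(u_r)^{rms}_{\mathcal B'}\ \ge\ \frac{cD^2}{L^3}\,Wi-\frac1{L^2}. \tag{3}$$

*Proof.* We use averaged balances of the kind familiar from drag reduction theory [15], with no closure. The energy balance is

$$\mu\langle|\nabla u|^2\rangle+\langle fC:\nabla u\rangle=P\langle u_\theta/r\rangle\lesssim Wi\,\langle|\nabla u|^2\rangle^{1/2}.$$

For Oldroyd-B, the trace equation gives $2\langle C:\nabla u\rangle=\langle\operatorname{tr}C\rangle-3\ge-3$. For FENE-P, we average the material derivative of $L^2\ln f$ and use $f\operatorname{tr}C=L^2(f-1)$:

$$2\langle fC:\nabla u\rangle=\langle(f-1)(L^2f-3)\rangle-3\ge L^2\langle(f-1)^2\rangle-3 .$$

In both cases $\langle|\nabla u|^2\rangle\lesssim Wi^2$, which proves (a). For FENE-P we also obtain $L^2\langle(f-1)^2\rangle\lesssim Wi^2$, and hence

$$\langle f\operatorname{tr}C\rangle\lesssim L\,Wi .$$

Let $X$ be the left side of (3), and note that $\bar u_r=0$. Take a smooth cutoff $\psi(r)\ge0$ supported in $\mathcal B'$ and equal to one on $\mathcal B$. The $rr$ component of (1), in the coordinates $(r,\theta,z)$, gives

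$$\langle\psi fC^{rr}\rangle=\langle\psi\rangle+2\langle\psi C^{ri}\partial_iu_r\rangle+\langle\psi'u_rC^{rr}\rangle\lesssim1+L^2X .$$

The mean azimuthal momentum equation integrates to

$$\mu r(\bar u_\theta/r)'+\overline{fC_{r\theta}}=-P/2+c_0/r^2 .$$

Since $C_{r\theta}^2\le C_{rr}\operatorname{tr}C$, the Cauchy–Schwarz inequality yields

$$D^2Wi^2\le\Big(\int_{\mathcal B}|\overline{fC_{r\theta}}|\,dr\Big)^2\lesssim(1+L^2X)\,L\,Wi .$$

This is (3). ∎

In particular, $D$ stays bounded below if $\bar u_\theta/Wi$ tends uniformly on $\mathcal B$ to a linear function, the bulk shape reported in [7]. For such a function $r(\bar u_\theta/r)'$ is a multiple of $1/r$. It then suffices to test the integrand of $D$ against a smooth function supported in $\mathcal B$ that is orthogonal to $1/r$ and $1/r^2$ but not to $1$.

### B. Flow structure and the oscillatory elastic instability

The bound (3) disappears as $L\to\infty$. From now on we take $f=1$.

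**Theorem 2.** *For every $\mu>0$ outside a countable set there is $R_0(\mu)$ with the following property. Fix $R\ge R_0$ and any interval $\mathcal B$ in the gap. There is $c>0$ such that, for every sufficiently large $Wi$, the Oldroyd-B equations (1) have a classical axisymmetric solution whose velocity and stress depend only on $r$ and, $2\pi$-periodically, on*

$$x=kz/Wi+\omega t ,$$

*and for which*

$$c\,Wi\le Wi_{loc}\le Wi/c .$$

*The numbers $k$ and $\omega$ stay in a compact subset of $(0,\infty)$. Every sequence $Wi\to\infty$ has a subsequence along which $u_\theta/Wi$ converges in $C^1$ as a function of $(r,x)$.*

Put $\varepsilon=1/Wi$, $\Theta=\varepsilon\theta$ and $Z=\varepsilon z$. The Euclidean metric is $\varepsilon^{-2}g$, and

$$g=\varepsilon^2dr^2+r^2d\Theta^2+dZ^2,\qquad I=\partial_r\otimes\partial_r+\varepsilon^2(r^{-2}\partial_\Theta\otimes\partial_\Theta+\partial_Z\otimes\partial_Z).$$

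The momentum equation is equivalent to

$$\int\Big[\mu\nabla(\varepsilon u):\nabla(\varepsilon\varphi)+\tfrac12C:\mathcal L_\varphi g-2(1+\mu)R\,\varphi^\Theta\Big]r\,dr\,dx=0 \tag{4}$$

for all axisymmetric solenoidal no-slip fields $\varphi$ without axial flux. Here $\nabla$ is Euclidean, and upper indices denote coordinate components. At $\varepsilon=0$, with a rescaled pressure, (4) becomes

$$\partial_rp=-rC^{\Theta\Theta},\qquad \partial_Zp=r^{-1}\partial_r\big[r(\mu\partial_ru^Z+C^{rZ})\big]+\partial_ZC^{ZZ},$$

$$\partial_r\big[r^3(\mu\partial_ru^\Theta+C^{r\Theta})\big]+r^3\partial_ZC^{\Theta Z}=-2(1+\mu)Rr .$$

The nonzero laminar components are $C^{rr}=1$, $C^{r\Theta}=S$ and $C^{\Theta\Theta}=2S^2$. Perturb $(u^r,u^\Theta,u^Z)$ by $(v,\Omega_1,v_Z)e^{ikZ+(s-1)t}$, so that $ikv_Z=-(rv)'/r$. The stress amplitudes are given by

$$s\hat C^{rr}=2v',\qquad s\hat C^{rZ}=v_Z',\qquad \hat C^{ZZ}=0,\qquad s^2\hat C^{\Theta Z}=(s+1)Sv_Z',$$

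$$s\hat C^{r\Theta}=\Omega_1'+Sv'-S'v+S\hat C^{rr},\qquad s\hat C^{\Theta\Theta}=2S(\Omega_1'+\hat C^{r\Theta}-2S'v).$$

Write $\mathsf Dv=((rv)'/r)'$. Equation (2) implies $r^3S\,\mathsf Dv=[r^3(Sv'-S'v-2Sv/r)]'$. The azimuthal equation therefore integrates to

$$s(\mu s+1)\Omega_1'=-(Sv)'-2(s+1)\Pi v,\qquad \Pi v=Sv/r-c_0r^{-3}, \tag{5}$$

where no slip fixes $c_0$ through $\int\Pi v\,dr=0$. The other two equations give $(\mu+1/s)\mathsf D^2v=-k^2r\hat C^{\Theta\Theta}$. With $\beta=(s+1)/(\mu s+1)$, this reads

$$s^2(\mu s+1)\mathsf D^2v=-2k^2rS\big[(s+2-\beta)Sv'-(2s^2+s+\beta)S'v-2\beta(s+1)\Pi v\big], \tag{6}$$

with $v=v'=0$ at the walls. It is the long-wave form of the stability problem of Joo and Shaqfeh [2].

Set $\Lambda=8k^2/R$. As $R\to\infty$, Eq. (6) tends to

$$v''''=\Lambda Q\,[2\xi v-w\,\xi(\xi v)'],\qquad|\xi|<1, \tag{7}$$

$$Q=\frac{s^2+s+1}{s^2(\mu s+1)},\qquad w=\frac{\mu s^2+2\mu s+1}{(\mu s+1)(s^2+s+1)} .$$

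Inverting the fourth-order operator puts (6) in the form $v=\mathcal Kv$ on $H^2_0$. The operator $\mathcal K$ gains three derivatives and so is of trace class. Let $\Delta_R(\Lambda,s)=\det(1-\mathcal K)$. As $R\to\infty$ it converges locally uniformly to the determinant of (7),

$$\Delta_\infty=E(\Lambda Q,w),$$

where $E$ is entire and $E(0,w)=1$.

**Proposition 1.** *For $\mu$ outside a countable set and $R$ large, there is a closed disc $\mathbb D$ in the quadrant $\Lambda,\omega>0$ such that none of the functions $\Delta_R(n^2\Lambda,1+in\omega)$, $n\ge1$, vanishes on $\partial\mathbb D$. Their winding number along $\partial\mathbb D$ is nonzero for $n=1$ and zero for $n\ge2$.*

*Proof.* The idea is that infinitely many modes become unstable as $\Lambda$ grows, but at large $\Lambda$ none can do so at zero frequency.

*(i) The number of unstable modes tends to infinity.* On $\operatorname{Re}s\ge1$ the function $w$ is bounded, and $Q\to0$ as $|s|\to\infty$. So for bounded $\Lambda$ the zeros of $\Delta_\infty$ in this half-plane are bounded and finite in number.

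As $\Lambda\to\infty$, $\Delta_\infty(\Lambda,\Lambda\sigma)\to E(1/\mu\sigma,0)$ locally uniformly in $\operatorname{Re}\sigma>0$. The self-adjoint clamped problem $v''''=2\gamma\xi v$ has infinitely many positive eigenvalues $\gamma$, because its weight is positive on an interval. By Hurwitz's theorem, the number of zeros with $\operatorname{Re}s>1$ tends to infinity.

*(ii) If $\mu\ne2/3$, then $\Delta_\infty(\Lambda,1)\ne0$ for large $\Lambda$.* At $s=1$ put $\ell=(\Lambda Qw)^{1/5}$ and $Y=-\ell\xi$. Then

$$v''''=Y^2v'-\nu Yv,\qquad\nu=\frac{3\mu+5}{3\mu+1}\in(1,5),$$

with clamped ends at $Y=\pm\ell$. At each of $\pm\infty$, the theory of irregular singular points gives a basis of solutions with the differentiable asymptotic forms

$$|Y|^\nu,\qquad|Y|^{-(4+\nu)/3}\exp\big(\tfrac35\varrho\,Y^{5/3}\big),\quad\varrho^3=1,$$

where $Y^{5/3}$ is the real odd root.

Solve the two clamping conditions for the coefficients of the two dominant solutions. Cramer's rule shows that these coefficients are exponentially small. Hence the plane of solutions clamped at $+\ell$ tends to the span of the two solutions decaying at $+\infty$. The plane clamped at $-\ell$ tends to the span of the algebraic and the decaying solution at $-\infty$.

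Suppose the two planes share a nonzero solution along a sequence $\ell\to\infty$. Then some solution $v\neq0$ decays faster than any exponential at $+\infty$ and is polynomially bounded at $-\infty$, together with its derivatives. Its transform $\tilde v(\sigma)=\int e^{\sigma Y}v\,dY$ is holomorphic for $\operatorname{Re}\sigma>0$, decays as $\sigma\to1\pm i\infty$, and satisfies

$$\sigma\tilde v''+(2+\nu)\tilde v'+\sigma^4\tilde v=0 .$$

Thus $\sigma^{(1+\nu)/2}\tilde v$ solves Bessel's equation of order $\nu_0=(1+\nu)/5$ in the variable $\zeta=\frac25\sigma^{5/2}$. At the two ends of the line $\operatorname{Re}\sigma=1$ we have $\arg\zeta\to\pm5\pi/4$. Decay forces the solution to be proportional to both $K_{\nu_0}(\zeta e^{-3\pi i/2})$ and $K_{\nu_0}(\zeta e^{3\pi i/2})$. The continuation formula [16] is

$$K_{\nu_0}(\zeta e^{3\pi i})=e^{-3\pi i\nu_0}K_{\nu_0}(\zeta)-\pi i\,(1+2\cos2\pi\nu_0)\,I_{\nu_0}(\zeta).$$

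So we need $\cos2\pi\nu_0=-1/2$. In the range $2/5<\nu_0<6/5$ this means $\nu_0=2/3$, that is, $\mu=2/3$.

*(iii) For all but countably many $\mu$, the zeros of $\Delta_\infty(\Lambda,1+i\omega)$ in the open quadrant are isolated.* The zeros in the variables $(\Lambda,\omega,\mu)$ form a real analytic set, which is a countable union of connected analytic manifolds. A slice $\mu=\text{const}$ with a non-isolated zero contains an arc. If all the manifolds have dimension at most one, such a slice contains one of them entirely, and this can happen for only countably many $\mu$.

Otherwise the set contains a surface. The zeros in $\Lambda$ are discrete, so a piece of this surface is a graph $\Lambda(\omega,\mu)$. We show that this is impossible.

On $\operatorname{Re}s=1$, conjugation replaces $s$ by $2-s$. Hence $\bar Q$ and $\bar w$ extend to rational functions of complex $(s,\mu)$. The identity

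$$w-1=\frac{s(s+1)(\mu-1-\mu s)}{(\mu s+1)(s^2+s+1)}$$

shows that $w=1$, $w_s\ne0$ and $w_\mu=0$ at both points $(s,\mu)=(0,2)$ and $(-1,2)$. Also $\bar w_\mu\neq0$ there. So $(w,\bar w)$ are local coordinates at both points, and their Jacobian is not identically zero.

On a smaller piece of the graph, $w$ is therefore a coordinate, and the root $\Lambda Q$ of $E(\cdot,w)$ is holomorphic in $w$. Since $\Lambda$ is real, the rational function

$$\mathcal X=\partial_w\ln(Q/\bar Q)\big|_{\bar w}$$

satisfies $d\mathcal X\wedge dw=0$ on that piece, and hence identically. Because $w$ is a Möbius function of $\mu$, it follows that $\mathcal X$ is a rational function of $w$ alone.

Near $(0,2)$, $Q/\bar Q$ has a double pole along $w=1$, so $\mathcal X$ has a pole at $w=1$. Near $(-1,2)$, $Q/\bar Q$ is finite and nonzero, so $\mathcal X$ is finite at $w=1$. This is a contradiction.

*(iv) High harmonics are not neutral.* Let $(\Lambda,\omega)$ lie in a compact subset of the quadrant and let $R\in[2,\infty]$. At $(n^2\Lambda,1+in\omega)$, Eq. (6) has the form

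$$(\mu+1/s)\mathsf D^2v=-in\,b_R(\xi)\,v+\mathcal R_nv .$$

Here $b_R=\Lambda RrSS'/2\omega$ is real with finitely many zeros, also in the limit $R=\infty$. The operators $\mathcal R_n:H^1\to L^2$ are uniformly bounded.

Multiply by $(r/R)\bar v$, integrate and take real parts. Solutions with $\|v\|_{L^2}=1$ are then bounded in $H^2$. If they existed along $n\to\infty$, division by $n$ would give a limit of norm one with $b_Rv=0$. So there are none for $n\ge n_1$, with $n_1$ independent of $R$.

*(v) Choice of the disc.* By (i)–(iii), at some isolated zero $(\Lambda,\omega)$ with $\omega>0$, a nonzero net number of roots $s$ crosses the line $\operatorname{Re}s=1$. By the argument principle this number is, up to sign, the local winding number of $\Delta_\infty(\Lambda,1+i\omega)$.

By (iv), only finitely many of the points $(n^2\Lambda,n\omega)$ are zeros. Replace $(\Lambda,\omega)$ by the last of them that has nonzero winding number. A small disc around it has the required properties for $R=\infty$. They persist for large $R$, by convergence for $n<n_1$ and by (iv) for $n\ge n_1$. ∎

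### C. Velocity and stress estimates uniform in $Wi$

Fix $\mu$, $R$ and $\mathbb D$ as in Proposition 1. All estimates below are uniform for $(\Lambda,\omega)\in\mathbb D$ and small $\varepsilon\ge0$.

As $\varepsilon\to0$, viscosity no longer controls axial derivatives, and the nonlinear terms lose a derivative. We show that the lost derivative carries a symmetric coefficient, so that energy estimates still close. We use von Mises coordinates and a stress basis aligned with the velocity, a device due to Renardy [17].

Let $V=u+\omega\partial_x$ be the velocity in the frame of the wave. Label its stream surfaces by $a$ and write, in the coordinates $(a,\Theta,x)$,

$$\frac{r^2}2=a+h,\qquad j=1+h_a,\qquad \rho=\Omega_0(\sqrt{2a})+q,\qquad V=\frac{\omega\partial_x+\rho\,\partial_\Theta}j .$$

The unknown is $U=(h,q)(a,x)$, with $h=h_a=q=0$ at the walls. The volume element is $j\,da\,dx$. Incompressibility, no slip and zero axial flux hold automatically, and $U=0$ is the laminar flow. Define

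$$J_0U=(h,h_a,\varepsilon h_x,q),\qquad J_1U=(J_0U,\ \partial_aJ_0U,\ \varepsilon\partial_xJ_0U).$$

Below, "smooth function" includes smooth dependence on $a,\varepsilon,k,\omega$, and $\|\cdot\|$ is the $L^2$ norm.

Take the frame $e_1=\partial_a$, $e_2=\partial_\Theta$, $e_3=V$, and write $C=M^{AB}e_A\otimes e_B$. The only nonzero commutator is given by $j[V,e_1]=h_{aa}e_3-\rho_ae_2$. Let $N$ send $e_1$ to this vector and $e_2,e_3$ to zero. The constitutive equation becomes

$$\omega M_x+jM+NM+MN^T=j\,(I^{AB}). \tag{8}$$

The Euclidean derivatives are

$$\partial_r=\frac rj\,\partial_a,\qquad\partial_z=k\Big(\varepsilon\partial_x-\frac{\varepsilon h_x}j\,\partial_a\Big), \tag{9}$$

and $\partial_x=(je_3-\rho e_2)/\omega$. So the $I^{AB}$ are smooth functions of $J_0U$. The same holds for $g_{AB}=g(e_A,e_B)$:

$$g_{11}=\frac{\varepsilon^2j^2}{r^2},\quad g_{12}=0,\quad g_{13}=\frac{\varepsilon^2\omega h_x}{r^2},\quad g_{22}=r^2,\quad g_{23}=\frac{r^2\rho}j,$$

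$$g_{33}=\frac1{j^2}\Big(\frac{\omega^2\varepsilon^2h_x^2}{r^2}+r^2\rho^2+\frac{\omega^2}{k^2}\Big).$$

For each $a$, (8) is a triangular linear system with a unique periodic solution $M$. It also expresses $M_x$ as a smooth function of $(J_1U,M)$.

We parametrize the test fields by $\Phi=(\chi,\vartheta)$, with the same wall conditions as $U$:

$$\varphi=\varphi_1+\varphi_2,\qquad\varphi_1=\frac{\chi_x}je_1,\qquad\varphi_2=\frac{\vartheta e_2-\chi_ae_3}\omega .$$

Here $\chi$ is the meridional stream function of $\varphi$.

**Lemma 1.** *Equation (4) takes the form*

$$\int\big[G\,J_0U_x\cdot J_0\Phi+F\cdot J_1\Phi\big]\,da\,dx=0, \tag{10}$$

*where $F$ is a smooth function of $(J_1U,M)$ and $G$ is the symmetric matrix*

$$G=-\tfrac12M^{AB}\operatorname{Hess}(jg_{AB}),$$

*the Hessian being taken in the four components of $J_0U$.*

*Proof.* The physical components of $\varepsilon u$ are $(\omega\varepsilon h_x/rj,\ r\rho/j,\ -\omega h_a/kj)$. Those of $\varepsilon\varphi$ are linear in $J_0\Phi$, with coefficients smooth in $J_0U$. By (9), the viscous and driving terms belong to $F$.

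Let $\delta$ denote the variation under $\delta U=\Phi_x$. It displaces the coordinate map by $\varphi_1$, leaves $e_1,e_2$ fixed, and gives

$$\delta e_3=(\vartheta_xe_2-\chi_{ax}e_3)/j=[e_3,\varphi_2].$$

Also $\varphi_2(g_{AB})=-(\chi_a/j)\partial_xg_{AB}$. Therefore

$$\frac j2\,C:\mathcal L_\varphi g=\tfrac12M^{AB}\big(j\,\delta g_{AB}-\chi_a\partial_xg_{AB}\big)+jM^{1B}g([e_1,\varphi_2],e_B).$$

The last term belongs to $F$. Integrate the term with $\partial_xg_{AB}$ by parts and use $\delta j=\chi_{ax}$. The first part becomes $\frac12M^{AB}\delta(jg_{AB})+\frac12\chi_aM_x^{AB}g_{AB}$.

Now $\delta(jg_{AB})=\operatorname{grad}(jg_{AB})\cdot J_0\Phi_x$. A second integration by parts produces the $G$ term and one more term containing $M_x$. By (8), the terms containing $M_x$ belong to $F$. ∎

Let $\mathsf A$ be the linearization of (10) at $U=0$, with $M$ eliminated through (8). It acts separately on each harmonic $e^{inx}$, for which we write $s=1+in\omega$. Let $\varphi_\Phi$ denote the test field at $U=0$. The Eulerian velocity perturbation is

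$$\omega\varphi_U-h\,(\partial_a\Omega_0)\,\partial_\Theta . \tag{11}$$

Since the laminar flow solves (4), $(\mathsf AU,\Phi)$ is the usual linearized momentum equation for (11), tested with $\varphi_\Phi$.

From (8) and the proof of Lemma 1, the part of $\mathsf A$ that pairs $(h_{aa},q_a)$ with $(\chi_{aa},\vartheta_a)$ is

$$\Big(\mu+\frac1s\Big)\frac{r^2}\omega\,g\big(q_ae_2-h_{aa}e_3,\ \vartheta_ae_2-\chi_{aa}e_3\big). \tag{12}$$

The form multiplying $\mu+1/s$ is positive definite, also at $\varepsilon=0$.

**Lemma 2.** *There are a constant $\Gamma>0$, an orthogonal projection $\mathcal P$ onto a finite-dimensional space of smooth functions with zero mean in $x$, and an operator $T$, such that*

$$\big((\mathsf A+\Gamma\mathcal P)U,TU\big)\gtrsim\|J_1U\|^2 .$$

*They are independent of $\varepsilon,\Lambda,\omega$ and commute with translations in $x$. The operator $T$ is invertible on each harmonic, and both $T$ and $\partial_x(T-1)$ are bounded in the norm $\|J_1\cdot\|$.*

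*Proof.* *Zero harmonic.* Take $TU=(h,\ q-h\,\partial_a\Omega_0)$, so that $\omega\varphi_{TU}$ equals (11). A steady $z$-independent perturbation produces Newtonian shear stresses with viscosity $1+\mu$. This gives the estimate.

*High harmonics, $|n|\ge n_0$.* Write

$$(\mathsf AU,\Phi)=\mu\mathcal V(U,\Phi)+\int G_0J_0U_x\cdot J_0\Phi+\mathcal R(U,\Phi),\qquad \mathcal V=\omega\int\nabla(\varepsilon\varphi_U):\nabla(\varepsilon\varphi_\Phi),$$

where $G_0$ is the laminar value of $G$. Poincaré's inequality gives $\mathcal V(U,U)\gtrsim\|J_1U\|^2$.

The remainder $\mathcal R$ has two kinds of terms. Those containing the perturbation of $M$ are $O(1/n_0)\|J_1U\|\|J_1\Phi\|$, by (8). The others have smooth coefficients independent of $x$, and contain at most one derivative $\partial_a$ or $\varepsilon\partial_x$ acting on $J_0U$ or $J_0\Phi$.

First take $\Phi=U$. The $G_0$ term vanishes by symmetry. For $h=\chi=0$ the whole form is $(\mu+1/s)\mathcal V$, so the part of $\mathcal R$ quadratic in $q$ is nonnegative. In the other terms of the second kind, integrate by parts so that one factor $h$, $h_a$ or $\varepsilon h_x$ is undifferentiated. Its norm is $\lesssim\|h\|^{1/2}\|J_1U\|^{1/2}$. For all large $n_0$ we obtain

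$$(\mathsf AU,U)\ge c_1\|J_1U\|^2-c_2\|h\|^2 , \tag{13}$$

with $c_1,c_2>0$ independent of $n_0$.

At $\varepsilon=0$, only $M^{22}=2S^2$ and $jg_{22}=2(a+h)(1+h_a)$ contribute to $G_0$. The $G_0$ term is then $\int bh_x\chi$, where $b=\partial_a(2S^2)$. The choice $\Phi=(-b\,\partial_x^{-1}h,0)$ thus gives

$$(\mathsf AU,\Phi)\ge\|bh\|^2-c_3(\varepsilon+1/n_0)\|J_1U\|^2 . \tag{14}$$

The analytic function $b$ has finitely many zeros. So for some $\Gamma_0$,

$$c_2\|h\|^2\le\tfrac14c_1\|h_a\|^2+\Gamma_0\|bh\|^2 .$$

Set $TU=U-\Gamma_0(b\,\partial_x^{-1}h,0)$. Adding (13) and $\Gamma_0$ times (14) proves the estimate for $n_0$ large and $\varepsilon$ small.

*Harmonics $0<|n|<n_0$.* Take $T=1$. Since $\operatorname{Re}(1/s)>0$, Eq. (12) gives $(\mathsf AU,U)\ge c\|J_1U\|^2-\Gamma\|U\|^2$ at $\varepsilon=0$. By continuity this holds for small $\varepsilon$. By compactness we can choose $\mathcal P$ on these harmonics so that $\Gamma\|U-\mathcal PU\|^2\le\frac c2\|J_1U\|^2$. ∎

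**Lemma 3.** *For small $y$ in the range of $\mathcal P$, add $\Gamma(\mathcal PU-y,\Phi)$ to the left side of (10). The resulting equation has a solution*

$$U=\Gamma(\mathsf A+\Gamma\mathcal P)^{-1}y+O(|y|^2),$$

*with the error measured in $\|J_1\cdot\|$. It satisfies $\|J_1U\|_{C^1}+\|J_0U\|_{C^2}\lesssim|y|$. It is continuous in $(y,\Lambda,\omega)$ and equivariant under translations in $x$.*

*Proof.* We use the norm

$$\|U\|_*=\|J_1U\|_{L^2_aH^6_x}+\|J_1U\|_{L^\infty_aH^4_x}.$$

Let $G_1=G-G_0$, and let $F_2$ be the part of $F$ beyond first order in $U$. Apply (8) and the usual product and composition estimates in $x$ at each fixed $a$. For small $\|U\|_*$, they give $G_1=O(\|U\|_*)$ and $F_2=O(\|U\|_*^2)$ in $L^2_aH^6_x\cap L^\infty_aH^4_x$.

Following the standard iteration for symmetric quasilinear systems [18], define $W$ from $U$ by

$$\big((\mathsf A+\Gamma\mathcal P)W,\Phi\big)+\int G_1J_0W_x\cdot J_0\Phi=\Gamma(y,\Phi)-\int F_2\cdot J_1\Phi . \tag{15}$$

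For $\Phi=TW$, symmetry turns the $G_1$ term into

$$-\tfrac12\int(\partial_xG_1)J_0W\cdot J_0W-\int J_0W\cdot\partial_x\big[G_1J_0(T-1)W\big].$$

This is $O(\|U\|_*)\|J_1W\|^2$. Lemma 2 and the Lax–Milgram theorem therefore solve every Fourier truncation of (15), with a uniform bound.

Now differentiate up to six times in $x$. The commutator terms are $\partial_x^lG_1\,\partial_x^{i-l+1}J_0W$ with $1\le l\le i\le6$. For $l\le3$, bound the first factor in $L^\infty$. For $l\ge4$, bound the second in $L^\infty$, using $J_0W\in H^1_aH^6_x$. Absorbing these terms and removing the truncation, we obtain a unique solution with

$$\|J_1W\|_{L^2_aH^6_x}\lesssim|y|+\|U\|_*^2 . \tag{16}$$

By Sobolev embedding in $a$, (16) controls every component of $J_1W$ in $L^\infty_aH^4_x$, except $h_{aa}$ and $q_a$. To treat these, let $\Sigma$ be the pair of coefficients of $\chi_{aa}$ and $\vartheta_a$ in (15), with all terms moved to the left.

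Read as a differential equation in $a$, (15) expresses $\partial_a\Sigma$ through the remaining coefficients and their integrals in $a$. At most two $x$ derivatives are lost. The constant of integration is controlled by the $L^2_a$ norm of $\Sigma$. So $\Sigma$ obeys the bound (16) in $H^1_aH^4_x\subset L^\infty_aH^4_x$.

By (12) and $|\mu+1/s|\ge\mu$, we recover $(h_{aa},q_a)$ from $\Sigma$, $F_2$ and the other components. Thus

$$\|W\|_*\lesssim|y|+\|U\|_*^2 ,$$

and the map $U\mapsto W$ preserves a ball of radius $O(|y|)$.

For two points $U,U'$ of this ball, the undifferentiated estimate gives

$$\|J_1(W-W')\|\lesssim|y|\,\|J_1(U-U')\| .$$

The ball is closed in this weaker norm, so it contains a unique fixed point. The stated expansion follows from (15).

At the fixed point, $\Sigma(a,\cdot)$ is a smooth function of $a$ and $J_1U(a,\cdot)$, both in $H^4_x$ and in $H^2_x$. By (12) and the implicit function theorem, $(h_{aa},q_a)$ is a smooth function of $a$, $\Sigma$ and the other components. Hence $J_1U=O(|y|)$ in $H^1_aH^4_x$. Repeating the argument for $\Sigma$ once gives $J_1U=O(|y|)$ in $H^2_aH^2_x$.

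These two bounds imply the stated $C^1$ and $C^2$ bounds, and $M\in C^1$ by (8). Uniqueness gives equivariance. Together with compactness it gives continuity. ∎

### D. Existence of the waves and their velocity and velocity gradient profiles

The function of Lemma 3 solves (10) whenever

$$\Psi(\Lambda,\omega,y):=y-\mathcal PU=0 .$$

We have $\Psi=\mathsf By+O(|y|^2)$, where $\mathsf B=1-\Gamma\mathcal P(\mathsf A+\Gamma\mathcal P)^{-1}$. This matrix is continuous in $\varepsilon$ and has one complex block $\mathsf B_n$ for each harmonic $0<n<n_0$.

At $\varepsilon=0$, the $n$th harmonic of $\mathsf A$ reduces to (6) through the change of variables (11) and the elimination of $\Omega_1$. Both steps are invertible throughout $\mathbb D$, and so is $\mathsf A+\Gamma\mathcal P$. Hence $\det\mathsf B_n$, which is the determinant of $\mathsf A(\mathsf A+\Gamma\mathcal P)^{-1}$ on that harmonic, equals $\Delta_R(n^2\Lambda,1+in\omega)$ times a continuous factor without zeros in $\mathbb D$. Its winding number is the one given by Proposition 1.

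**Lemma 4.** *There are $\kappa_0,\varepsilon_0>0$ such that, for all $0<\kappa\le\kappa_0$ and $\varepsilon\le\varepsilon_0$, the map $\Psi$ has a zero with $(\Lambda,\omega)\in\mathbb D$ and $|y|=\kappa$.*

*Proof.* This is the topological obstruction behind Hopf bifurcation [19,20]. We include an argument because the uniformity in $\varepsilon$ matters.

Write $y=(y_1,\dots,y_m)\in\mathbb C^m$, where $y_i$ belongs to the harmonic $n_i\ge1$ and $y_1$ to the first harmonic. Let $\mathbb S$ be the sphere $|y|=\kappa$. For small $\kappa_0$ and $\varepsilon_0$, the straight homotopy from $\Psi$ to $\mathsf B|_{\varepsilon=0}\,y$ has no zeros on $\partial\mathbb D\times\mathbb S$.

Loops of invertible complex matrices are classified by the winding number of the determinant. So we can deform further, block by block, to

$$(e^{il\tau}y_1,y_2,\dots,y_m),\qquad l\ne0, \tag{17}$$

where $\tau$ is the angle on $\partial\mathbb D$. If $\Psi$ had no zero, we would obtain a nonvanishing equivariant map $\tilde\Psi$ on $\mathbb D\times\mathbb S$ with boundary values (17). Smoothing and averaging over translations make it smooth.

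Put

$$\alpha=\frac{\operatorname{Im}\sum\bar y_i\,dy_i}{\sum n_i|y_i|^2},\qquad\alpha'=\tilde\Psi^*\alpha,\qquad\Upsilon=\sum_{i=0}^{m-1}(d\alpha)^i\wedge(d\alpha')^{m-1-i}.$$

Then

$$d(\alpha'\wedge\alpha\wedge\Upsilon)=\alpha\wedge\big[(d\alpha')^m-(d\alpha)^m\big]+(\alpha-\alpha')\wedge d\alpha\wedge\Upsilon .$$

The first term vanishes because $\alpha$ is pulled back from a sphere of dimension $2m-1$. Both $\alpha$ and $\alpha'$ are invariant and equal one on the generator of translations. The second term is thus a form of top degree annihilated by a nowhere vanishing vector field, so it vanishes too.

By Stokes' theorem, $\alpha'\wedge\alpha\wedge\Upsilon$ has zero integral over $\partial\mathbb D\times\mathbb S$. But there it equals

$$\frac{ml\,|y_1|^2}{\sum n_i|y_i|^2}\;d\tau\wedge\alpha\wedge(d\alpha)^{m-1}.$$

Since $\alpha\wedge(d\alpha)^{m-1}$ is a volume form on $\mathbb S$, the integral is not zero. This contradiction proves the lemma. ∎

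*Proof of Theorem 2.* For $\varepsilon>0$, Lemmas 3 and 4 give $u\in C^2$ and $C\in C^1$ satisfying (4) and (8), and hence (1). The tensor $C$ is positive definite, because the periodic solution of the constitutive equation is an exponentially weighted integral of transported copies of $I$.

We claim that $\varepsilon\,Wi_{loc}\ge c_4\kappa$ for some $c_4>0$ and all small $\kappa$ and $\varepsilon$. Otherwise there is a sequence $\kappa,\varepsilon\to0$ along which $\varepsilon Wi_{loc}/\kappa\to0$.

By Lemma 3 we may assume that $(\Lambda,\omega)$ converges and that $J_1U/\kappa$ converges uniformly. The limit $U_*$ solves $\mathsf AU_*=0$ at $\varepsilon=0$ and has $|\mathcal PU_*|=1$. So it contains a nonzero harmonic with $n\ne0$. At fixed $(r,x)$,

$$\varepsilon\,\partial_ru_\theta=(r\Omega_0)'+\kappa\,\partial_r(r\Omega_*)+o(\kappa),$$

where $\Omega_*$ is the angular velocity perturbation (11) of $U_*$. By assumption, the amplitude $\Omega_1$ of each harmonic $n\neq0$ then satisfies $(r\Omega_1)'=0$ on $\mathcal B$.

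Solutions of (5) and (6) are analytic in $r$, so no slip gives $\Omega_1\equiv0$. Equation (5) becomes

$$(Sv)'+2(s+1)\big(Sv/r-c_0r^{-3}\big)=0 .$$

The conditions $v=v'=0$ at a wall give $c_0=0$, and then $v\equiv0$. So all harmonics $n\ne0$ of $U_*$ vanish. This contradiction proves the claim.

Now fix one small $\kappa$. Then $Wi_{loc}\ge c_4\kappa\,Wi$ for all large $Wi$, and the upper bound is Theorem 1(a). Finally, Lemma 3 bounds $u_\theta/Wi=r\rho/j$ in $C^2$ as a function of $(r,x)$. The Arzelà–Ascoli theorem gives the convergence along subsequences. ∎

## IV. Discussion

The results bear on the observations of [7] in four ways.

(i) For finitely extensible polymers, a mean profile that stays linear in the bulk is incompatible with saturation of the radial velocity and its gradient in that region. Two findings that were separate in the experiment are thus linked by the exact inequality (3).

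(ii) For linear polymers, no bound $Wi_{loc}=o(Wi)$ follows from the equations of motion and statistical stationarity. The conclusion holds in any prescribed part of the bulk, so it is not a wall effect.

(iii) The waves separate the stretching rate from the rms gradient. Fluid particles stay on the surfaces $a=\text{const}$ and advance periodically in $x$. Material lines therefore grow at most linearly, and the Lyapunov exponents vanish. The restriction on the stretching rate in [5,6] is respected while $Wi_{loc}$ diverges.

(iv) The period of the waves is of order $\lambda$, although the shear time is $\lambda/Wi$. The normalized mean and rms profiles of $u_\theta$ and $\partial_ru_\theta$ converge along subsequences. In each limit their transverse scales are fixed fractions of $d$, as in the experiment.

The results also have limits. The channel is annular and unbounded in $z$, whereas that of [7] is a serpentine of square section. The factor $L^{-3}$ makes (3) a statement about scaling, too weak for a numerical comparison. Theorem 2 gives neither $R_0$ nor the exceptional viscosity ratios explicitly.

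The waves are not chaotic, and we do not claim that they are stable. Their radial velocity remains at most of order $d/\lambda$, unlike that in the experiment. Their mean profile is close to the laminar one, so they do not explain why the measured boundary layer is thin. Whether the turbulent attractor of the Oldroyd-B model obeys the same lower bound is not decided here.

## V. Conclusions

Linear growth of the velocity gradient fluctuations with $Wi$, seen so far over finite ranges in experiments and simulations, can be derived from the equations of motion for unbounded $Wi$. With finite extensibility, any stationary flow with a persistent distortion of the bulk mean profile has radial fluctuations obeying the linear bound (3). With linear elasticity, exact waves in a fixed narrow curved channel attain $Wi_{loc}\ge c\,Wi$. In neither model can the growth be faster than linear.

## References

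1. R. G. Larson, E. S. G. Shaqfeh, and S. J. Muller, J. Fluid Mech. **218**, 573 (1990).
2. Y. L. Joo and E. S. G. Shaqfeh, Phys. Fluids A **3**, 2043 (1991); **4**, 524 (1992).
3. A. Groisman and V. Steinberg, Nature **405**, 53 (2000).
4. V. Steinberg, Annu. Rev. Fluid Mech. **53**, 27 (2021).
5. E. Balkovsky, A. Fouxon, and V. Lebedev, Phys. Rev. E **64**, 056301 (2001).
6. A. Fouxon and V. Lebedev, Phys. Fluids **15**, 2060 (2003).
7. Y. Jun and V. Steinberg, *Elastic turbulence in a curvilinear channel flow*, arXiv:1108.3959.
8. S. Belan, A. Chernykh, and V. Lebedev, *Boundary layer of elastic turbulence*, arXiv:1708.05312.
9. P. Garg and M. E. Rosti, *The ultimate state of elastic turbulence*, arXiv:2608.26479.
10. K. A. Kumar and M. D. Graham, J. Fluid Mech. **443**, 301 (2001).
11. J. Page, Y. Dubief, and R. R. Kerswell, Phys. Rev. Lett. **125**, 154501 (2020).
12. A. Morozov, Phys. Rev. Lett. **129**, 017801 (2022).
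13. P. S. D. S. P. Tej, G. Subramanian, and V. Shankar, J. Fluid Mech. **1043**, A8 (2026); arXiv:2512.08456.
14. H. G. Chen, S. I. Chernyshenko, and A. Wynn, J. Fluid Mech. **1038**, A29 (2026).
15. V. S. L'vov, A. Pomyalov, I. Procaccia, and V. Tiberkevich, *The polymer stress tensor in turbulent shear flows*, arXiv:nlin/0405022.
16. NIST Digital Library of Mathematical Functions, Eq. 10.34.2.
17. M. Renardy, J. Non-Newtonian Fluid Mech. **52**, 91 (1994).
18. T. Kato, Arch. Ration. Mech. Anal. **58**, 181 (1975).
19. J. C. Alexander and J. A. Yorke, Am. J. Math. **100**, 263 (1978).
20. J. Ize and A. Vignoli, *Equivariant Degree Theory* (de Gruyter, Berlin, 2003).
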